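\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Reh}{\mathrm{Re}_h}
\newcommand{\dist}{\operatorname{dist}}

\title{Reynolds-robust preconditioner of optimal complexity\\ for the Oseen problem with general winds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a preconditioner for the steady Oseen problem in two and three dimensions that is set up and applied in $O(N)$ operations, where $N$ is the number of unknowns. Its condition number is $O(1+\Reh)$, where $\Reh$ is the cell Reynolds number of the scheme. For resolved discretizations, and for discretizations with first-order artificial viscosity at any mesh size, this gives a solver of optimal complexity uniformly in the viscosity. The domain is any Lipschitz polyhedron. The wind may recirculate, stagnate, and have boundary and shear layers of any thickness. The preconditioner is a Riesz map corrected by deflation terms. We split the near-kernel of the Riesz-preconditioned operator into frequency bands, which convection and incompressibility leave almost invariant, and a small remainder concentrated at the boundary and the layers.
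\end{abstract}

\noindent\textbf{Key words.} Oseen problem; preconditioning; Reynolds-robust solver; deflation; optimal complexity.

\smallskip
\noindent\textbf{AMS subject classifications.} 65F08, 65F10, 65N22, 65N55, 76D07

\section{Introduction}
The subject of this paper is the iterative solution of the steady Oseen problem, which arises in each Picard step for the incompressible Navier--Stokes equations \cite{ESW}. For a fixed viscosity $\nu$, a discretization with $N$ unknowns can be solved in $O(N)$ operations per digit. A long-standing question is whether this can be done with a constant independent of $\nu$. Recirculating flows are a recognized obstacle already for first-order schemes \cite{BY,Brandt}.

Block preconditioners based on the pressure mass matrix have mesh-independent bounds that deteriorate as $\nu\to0$ \cite{ES,KS}. Commutator preconditioners show a milder dependence on $\nu$ in experiments \cite{KLW,ESW,BBKW}. Augmented Lagrangian preconditioners are very robust in computations \cite{BO06,FMW}. However, their viscosity-independent analysis assumes exact solves with the augmented velocity block \cite{BO11}, and the multigrid theory for that block omits convection \cite{Schoeberl}. More is known for scalar convection--diffusion. Robust multigrid convergence has been proved for a constant, grid-aligned wind \cite{OR}, and diagonally dominant M-matrices can be inverted in nearly linear time by randomized algorithms \cite{Cohen17,Cohen18}. Neither result covers a saddle point system.

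For the Oseen problem with a general wind, the best rigorous bounds that we know are the following. Let $h$ be the mesh size and $\nu_h\ge\nu$ the viscosity of the scheme, including any artificial part. Preconditioning with the symmetric part \cite{Widlund} takes $O(1/\nu_h)$ Stokes solves. Two-level methods \cite{XuCai} move the difficulty to a coarse grid that must be refined as $\nu_h\to0$. Nested dissection \cite{LRT} takes $O(N^{3/2})$ operations in dimension $d=2$ and $O(N^2)$ for $d=3$, and it remains superlinear with fast matrix multiplication. For $\nu_h\simeq h$ the iterative bounds are of order $N^{1+1/d}$. In this work we prove that
\begin{equation}\label{eq:main}
O\big((1+\Reh)\,N\log(2/\mathrm{tol})\big),\qquad \Reh=h/\nu_h,
\end{equation}
operations reduce the residual by the factor $\mathrm{tol}$. This answers the question for schemes of bounded cell Reynolds number. They include the Galerkin method with $h\lesssim\nu$, and first-order artificial viscosity for all $h$ and $\nu$. The algorithm is deterministic, and nothing is assumed about the shape of the streamlines. For higher-order stabilized schemes with $h\gg\nu$, the bound \eqref{eq:main} improves $N/\nu$ by the factor $h$, but it is not uniform in $\nu$.

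Our sum norm and deflation terms parallel the treatment of the Stokes--Darcy problem by Hu, Kuchta, Mardal, and Wang \cite{HKMW}. They use operator preconditioning \cite{MW} in weighted sums and intersections of Sobolev spaces and identify the near-kernel on which the Riesz map fails. They then add a deflation term built from an explicit approximation of that near-kernel, so that no eigenvector is computed. Their near-kernel has one vector per floating subdomain. Ours has dimension up to a fixed fraction of $N$, so the deflation problem must itself be decoupled. We do this in frequency. Convection and incompressibility together form a symmetric first-order system, as in the artificial compressibility method \cite{Chorin}. Such a system commutes with band-pass filters up to errors that the viscosity controls. Longer waves need more iterations, but they live on coarser meshes, and the total work is a geometric series.

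Several ingredients are borrowed. The filters are spline tight frames \cite{RS}, the commutator estimate is that of Friedrichs \cite{Friedrichs}, and the remainder space resembles boundary concentrated finite elements \cite{KM}. The need for coarse grids that do not add numerical viscosity is known from \cite{BY,YVB}. Measuring a nonsymmetric perturbation against the symmetric part is central to \cite{Cohen17}. Our abstract theorem is a version of the fictitious space lemma \cite{Nep,Xu96} for operators with an arbitrarily large skew-symmetric part.

Section~\ref{sec:model} describes the model, its discretization, and the abstract framework. Section~\ref{sec:prec} proves well-posedness, splits the near-kernel, and bounds the condition number. Section~\ref{sec:cost} counts operations and proves \eqref{eq:main}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries and model}\label{sec:model}
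We first fix the notation and the discrete problem. We then prove the abstract result on which the analysis rests.

\subsection{Preliminaries}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a connected Lipschitz polyhedron of diameter at most one. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, $\|\cdot\|_1$ for the $H^1$ norm, and $\bar p$ for the mean of $p$. A prime denotes a dual space or operator, and a superscript star an $L^2$ adjoint. The space $\alpha X$ has the norm $\alpha\|\cdot\|_X$, and $\|u\|_{X+Y}^2=\inf_{u=x+y}(\|x\|_X^2+\|y\|_Y^2)$.

Let $\mathcal T_0,\mathcal T_1,\dots$ be nested, uniformly shape-regular simplicial meshes obtained by uniform refinement. The elements of $\mathcal T_\ell$ are closed, with diameter comparable to $2^{-\ell}$ and at most $h_\ell:=C_02^{-\ell}$. Constants in $\lesssim$, $\simeq$, and $O(\cdot)$ may depend on $\Omega$, on the regularity of these meshes, and on the constants in Assumptions~\ref{as:wind} and~\ref{as:disc}. They never depend on the viscosity or the mesh size.

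Velocity--pressure pairs are written $U=(u,p)$ and $V=(v,q)$. Put
\[
\bH=H_0^1(\Omega)^d\times H^1(\Omega),
\]
with the norm $\|\cdot\|_1$. Whenever a function in $\bH$ is convolved, it is first extended to $H^1(\mathbb R^d)$ by a fixed bounded operator.

Let $S_\ell\subset\bH$ consist of the continuous piecewise quartics on $\mathcal T_\ell$. Define $\pi_\ell:L^2\to S_\ell$ as follows. At each Lagrange node, take the value of the local $L^2$ projection onto quartics on one element containing the node. Then set the boundary velocities to zero. This operator is $L^2$-stable and $H^1$-stable on $\bH$. On an element $\tau$ not touching $\partial\Omega$, with patch $\omega_\tau$, it satisfies $\|V-\pi_\ell V\|_\tau\lesssim h_\ell^5\|\nabla^5V\|_{\omega_\tau}$. We use the classical multilevel estimates \cite{BPX,Oswald}, valid for every fixed polynomial degree:
\begin{align}
\sum_{\ell\ge0}4^\ell\|V-\pi_\ell V\|^2&\lesssim\|V\|_1^2,&&V\in\bH,\label{eq:jackson}\\
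\Big\|\sum_\ell y_\ell\Big\|_1^2&\lesssim\sum_\ell4^\ell\|y_\ell\|^2,&&y_\ell\in S_\ell.\label{eq:bpx}
\end{align}
To see \eqref{eq:jackson} for this $\pi_\ell$, split the extension of $V$ at frequency $2^\ell$. Before the boundary values are removed, the squared error is $O(\int\min\{1,4^{-\ell}|\xi|^2\}^2|\hat V|^2\,d\xi)$. Removing them adds $O(\|v\|^2)$ over a boundary strip of width $h_\ell$, and these terms are summed by Hardy's inequality. Estimate \eqref{eq:bpx} follows from the strengthened Cauchy--Schwarz inequality.

\subsection{Model}
For $0<\nu\le1$, the Oseen problem reads
\begin{equation}\label{eq:oseen}
-\nu\Delta u+\beta\cdot\nabla u+\nabla p=f,\quad\nabla\cdot u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Inhomogeneous Dirichlet data change only the right-hand side.

\begin{assumption}[Wind]\label{as:wind}
The wind satisfies $\nabla\cdot\beta=0$ in $\Omega$ and $\|\beta\|_{L^\infty}\le1$. We are given a closed set $\Sigma$ with $\partial\Omega\subset\Sigma\subset\overline\Omega$ such that $\beta$ is locally Lipschitz in $\Omega\setminus\Sigma$ and, with $\delta=\dist(\cdot,\Sigma)$,
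\[
|\nabla\beta|\le C_\beta/\delta,\qquad|\{x\in\Omega:\delta(x)<t\}|\le C_\Sigma t\quad\text{for all }t>0.
\]
\end{assumption}

\begin{example}[Admissible winds]
Every normalized Lipschitz solenoidal field is admissible with $\Sigma=\partial\Omega$. It may have inflow and outflow, stagnation points, and closed or chaotic streamlines. Layers with $|\nabla\beta|\lesssim1+\sigma^{-1}e^{-\delta/\sigma}$ are admissible uniformly in their thickness $\sigma$, because $\sigma^{-1}e^{-\delta/\sigma}\le1/\delta$. Thus $\beta$ may depend on $\nu$ and have boundary layers of width $\sqrt\nu$ or $\nu$. Interior shear layers and vortex sheets are covered by including them in $\Sigma$.
\end{example}

\subsection{Weak formulation}
We discretize on $\mathcal T_{L_h}$ and put $h=2^{-L_h}$. Let $\mathbf V_h\subset H^1_0(\Omega)^d$ and $Q_h\subset L^2(\Omega)$ be finite element spaces of fixed degree with the usual local, $L^2$-stable bases. The space $\bW_h=\mathbf V_h\times Q_h$ has dimension $N\simeq h^{-d}$. The viscous term and any stabilization are collected in a bilinear form $d_h$ with $O(N)$ nonzero matrix entries.

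\begin{assumption}[Discretization]\label{as:disc}
The space $\mathbf V_h$ contains the continuous piecewise linears that vanish on $\partial\Omega$. The space $Q_h$ contains the continuous piecewise linears or the piecewise constants. There is a Fortin operator $\Pi_F:H_0^1(\Omega)^d\to\mathbf V_h$ with
\[
(\nabla\cdot(v-\Pi_Fv),q)=0\quad\forall q\in Q_h,\qquad\|\nabla\Pi_Fv\|+h^{-1}\|v-\Pi_Fv\|\lesssim\|\nabla v\|.
\]
For some $\nu_h\ge\nu$ and all $u,v\in\mathbf V_h$,
\[
d_h(v,v)\ge\nu_h\|\nabla v\|^2,\qquad|d_h(u,v)|\lesssim(\nu+h)\|\nabla u\|\|\nabla v\|.
\]
\end{assumption}

The MINI and Bernardi--Raugel elements qualify \cite{BBF}. So does the lowest-order Taylor--Hood element when each simplex has an interior vertex \cite{DST}. For the Galerkin method we take $\nu_h=\nu$, and likewise when a streamline diffusion term or a gradient jump penalty of the usual size is added. For artificial viscosity, $d_h(u,v)=(\nu+h)(\nabla u,\nabla v)$ and $\Reh=h/\nu_h\le1$.

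The basic length scale is
\[
\varepsilon=2^{-L},\qquad L=\min\{L_h,\lfloor\log_2(1/\nu)\rfloor\},
\]
so that $\max\{h,\nu\}\le\varepsilon\le\max\{h,2\nu\}$ and $\varepsilon^{-d}\lesssim N$. We divide the equations by $\varepsilon$ and define
\begin{align*}
c(U,V)&=\varepsilon^{-1}\big[(\beta\cdot\nabla u,v)-(p,\nabla\cdot v)+(\nabla\cdot u,q)\big],\\
a(U,V)&=\varepsilon^{-1}d_h(u,v)+\bar p\,\bar q+c(U,V).
\end{align*}
Let $\cA:\bW_h\to\bW_h'$ be the operator of $a$. The discrete problem is
\begin{equation}\label{eq:system}
\cA U=F.
\end{equation}
For compatible data, $F(0,1)=0$, the term $\bar p\,\bar q$ only enforces $\bar p=0$.

The form $c$ is skew-symmetric. For $U\in\bH$,
\begin{equation}\label{eq:D}
c(U,V)=\varepsilon^{-1}(\cD U,V),\qquad\cD=\sum_{i=1}^dA_i\partial_i,\qquad A_i=\begin{pmatrix}\beta_iI&e_i\\e_i^T&0\end{pmatrix}.
\end{equation}
Let $\bE=H_0^1(\Omega)^d\times L^2(\Omega)$. On $\bE$ and $\bH$, respectively, define
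\[
\|U\|_{\bE}^2=\|\nabla u\|^2+\varepsilon^{-2}\|U\|^2,\qquad\|U\|_\varepsilon^2=\|\nabla U\|^2+\varepsilon^{-2}\|U\|^2.
\]
The second norm dominates both $\|U\|_\bE$ and $\|U\|_1$. We equip $\bW_h$ with the norm of $\bW=\bE+\bH$, so that
\[
\|U\|_\bW^2\simeq\|\nabla u\|^2+\|p\|_Q^2,\qquad Q=\varepsilon^{-1}L^2(\Omega)+H^1(\Omega).
\]
Then
\begin{equation}\label{eq:basic}
|c(U,V)|\lesssim\|U\|_\bW\|V\|_\bE\quad\text{on }\bW,\qquad|(a-c)(U,V)|\lesssim\|U\|_\bW\|V\|_\bW\quad\text{on }\bW_h.
\end{equation}
For the first bound, split $U$ and use \eqref{eq:D} on its part in $\bH$ and the definition of $c$ on its part in $\bE$. The second follows from Assumption~\ref{as:disc}. Note that $c$ is not uniformly bounded on $\bW\times\bW$.

Finally, let $\Pi_h:\bH\to\bW_h$ be a local quasi-interpolant onto the linear or constant subspaces in Assumption~\ref{as:disc}. Since $h\le\varepsilon$,
\begin{equation}\label{eq:Pih}
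\|V-\Pi_hV\|_\bE\lesssim\|V\|_1.
\end{equation}

\subsection{Abstract framework}
Let $X$ and $Y$ be finite-dimensional Hilbert spaces. Let $a$ and $m$ be bilinear forms on them, with operators $\cA$ and $\cM$, and let $R:Y\to X$ be linear. For $V\in X$ and $z\in Y$ put
\[
[V,z]=\|V\|_X+\|z\|_Y+\sup_{0\ne y\in Y}\frac{|a(Ry,V)-m(y,z)|}{\|y\|_Y}.
\]
The following theorem requires no upper bound on $a$ or $m$.

\begin{theorem}[Nonsymmetric fictitious space lemma]\label{thm:abstract}
Let $\Gamma,\Lambda\ge1$. Suppose that $\|\cA^{-1}\|\le\Gamma$, $\|R\|\le\Lambda$, and $m(y,y)\ge\|y\|_Y^2$, and that
\begin{itemize}
\item[(A1)] for each $V\in X$ there is $z\in Y$ with $[V,z]\le\Lambda\|V\|_X$;
\item[(A2)] for each $W\in X$ there are $V\in X$ and $z\in Y$ with $Rz=W$ and $[V,z]\le\Lambda\|W\|_X$.
\end{itemize}
Let $\cM^\sharp:Y'\to Y$ be linear with $\|I-\cM\cM^\sharp\|_{Y'\to Y'}\le\eta:=1/(4\Lambda^2)$. Then $\cB=R\cM^\sharp R'$ satisfies
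\[
\frac{1}{16\Lambda^2\Gamma}\|F\|_{X'}\le\|\cA\cB F\|_{X'}\le4\Lambda^2\|F\|_{X'}\qquad\forall F\in X'.
\]
\end{theorem}

\begin{proof}
Let $\|F\|_{X'}=1$, $y=\cM^\sharp R'F$, $U=Ry$, and $\rho=\|\cA U\|_{X'}$. For all $z\in Y$ we have $|m(y,z)-F(Rz)|\le\eta\Lambda\|z\|_Y$. The choice $z=y$ gives $\|y\|_Y^2\le\|U\|_X+\eta\Lambda\|y\|_Y$. Since $\|U\|_X\le\Lambda\|y\|_Y$ and $\|U\|_X\le\Gamma\rho$, we obtain
\[
\|y\|_Y\le2\Lambda,\qquad\|y\|_Y\le(\Gamma\rho)^{1/2}+\eta\Lambda.
\]
Moreover, every pair $V,z$ satisfies
\[
|a(U,V)-F(Rz)|\le(\|y\|_Y+\eta\Lambda)[V,z].
\]
With (A1), this gives $\rho\le\Lambda^2+3\Lambda^2$. With (A2), applied to a unit vector $W$ such that $F(W)=1$, it gives
\[
1\le\Lambda\big(\rho+(\Gamma\rho)^{1/2}+2\eta\Lambda\big).
\]
Hence $\rho+(\Gamma\rho)^{1/2}\ge1/(2\Lambda)$. If $\Gamma\rho\le1$, then $\rho\le(\Gamma\rho)^{1/2}$, and so $\Gamma\rho\ge1/(16\Lambda^2)$. If $\Gamma\rho>1$, the same bound is trivial.
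\end{proof}

\section{Well-posedness and preconditioning}\label{sec:prec}
We now verify the hypotheses of Theorem~\ref{thm:abstract} for $X=\bW_h$. We begin with the constant $\Gamma$ and then construct $Y$, $m$, and $R$.

\subsection{Well-posedness of the Oseen problem}
We use the Bogovski\u\i\ operator as in \cite{MSW}. By \cite{GHH}, on a bounded Lipschitz domain each $g\in L^2(\Omega)$ of mean zero is the divergence of a field $v\in H_0^1(\Omega)^d$ such that
\begin{equation}\label{eq:bog}
\|\nabla v\|\lesssim\|g\|,\qquad\|v\|\lesssim\|g\|_{H^1(\Omega)'}.
\end{equation}

\begin{theorem}[Well-posedness of \eqref{eq:system}]\label{thm:wp}
For all $U\in\bW_h$, $\|U\|_\bW\lesssim(1+\Reh)\|\cA U\|_{\bW_h'}$.
\end{theorem}

\begin{proof}
Let $\rho=\|\cA U\|_{\bW_h'}$. Testing with $U$ and using $\varepsilon/\nu_h\le2(1+\Reh)$ gives
\begin{equation}\label{eq:energy}
\|\nabla u\|^2+\bar p^2\lesssim(1+\Reh)\rho\|U\|_\bW.
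\end{equation}
Testing with $(v,0)$, $v\in\mathbf V_h$, gives
\begin{equation}\label{eq:ptest}
\varepsilon^{-1}(p,\nabla\cdot v)\lesssim(\|\nabla u\|+\rho)(\|\nabla v\|+\varepsilon^{-1}\|v\|).
\end{equation}
By duality there is $g\in L^2(\Omega)$ with $(p-\bar p,g)=\|p-\bar p\|_Q$ and $\varepsilon^2\|g\|^2+\|g\|_{H^1(\Omega)'}^2=1$. In particular, $|\bar g|\lesssim1$. Apply \eqref{eq:bog} to $\varepsilon(g-\bar g)$ and then apply $\Pi_F$. As $h\le\varepsilon$, the resulting $v\in\mathbf V_h$ satisfies
\[
\|\nabla v\|+\varepsilon^{-1}\|v\|\lesssim1,\qquad\varepsilon^{-1}(p,\nabla\cdot v)=\|p-\bar p\|_Q.
\]
By \eqref{eq:ptest}, $\|U\|_\bW\lesssim\|\nabla u\|+|\bar p|+\rho$. The claim follows from \eqref{eq:energy} and Young's inequality.
\end{proof}

\begin{remark}[Near-kernel]
By \eqref{eq:basic}, the form $a$ is uniformly bounded in the norm of $\bE$, so the Riesz map of $\bE$ is a natural first preconditioner. However, a function varying on a scale $w\gg\varepsilon$ has $\|U\|_\bW\lesssim(\varepsilon/w)\|U\|_\bE$. Hence $|a(U,V)|\lesssim(\varepsilon/w)\|U\|_\bE\|V\|_\bE$ for all $V$. These functions form the near-kernel that we must deflate.
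\end{remark}

\subsection{Splitting of the near-kernel}
Let $K\ge\max\{14,4C_0\}$ be a constant, to be fixed in Lemma~\ref{lem:split}. For $j\ge0$ put
\[
w_j=2^j\varepsilon,\qquad t_j=K2^{11j/5}\varepsilon,\qquad\mu_j=(\varepsilon t_j)^{-1/2},\qquad\ell_j=L-\lfloor3j/4\rfloor,\qquad H_j=2^{-\ell_j}.
\]
Band $j$ holds the oscillations of wavelength $w_j$ at distance at least $t_j$ from $\Sigma$. It will be represented on the mesh $\mathcal T_{\ell_j}$. Let $J$ be the least $j\ge0$ with $t_j\ge1$. Sums over bands run over $0\le j<J$, and for these indices $\ell_j\ge0$. The definitions give
\begin{equation}\label{eq:scales}
7w_j\le t_j/2,\qquad t_j^{-1}\le\mu_j\le\varepsilon^{-1},\qquad\mu_jw_j\le2^{-j/10},\qquad\varepsilon^{-1}H_j^5w_j^{-4}\le2^{-j/4}.
\end{equation}

Let $\Phi_j$ be convolution with the tensor product cubic B-spline of knot spacing $w_j$ and integral one. Put $n=4d$. Let $\theta_1,\dots,\theta_n$ list the numbers $w_j\xi_i/2$, $1\le i\le d$, each four times. The symbol of $\Phi_j$ is $\hat\Phi_j=\prod_r(\sin\theta_r/\theta_r)$, and $\hat\Phi_{j+1}=\hat\Phi_j\prod_r\cos\theta_r$. Define $\Psi_j=(\Psi_{j,1},\dots,\Psi_{j,n})$ by the symbols
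\[
\hat\Psi_{j,r}=\mathrm i\,\hat\Phi_j\sin\theta_r\prod_{s<r}\cos\theta_s.
\]
Telescoping gives
\begin{equation}\label{eq:tight}
\Psi_j^*\Psi_j=\Phi_j^2-\Phi_{j+1}^2,\qquad\sum_j\Psi_j^*\Psi_j\le I.
\end{equation}
Each kernel $\Psi_{j,r}$ is real, has $L^1$ norm at most one, and has a bounded number of polynomial pieces. Its support lies in $[-4w_j,4w_j]^d$, and hence in the ball of radius $7w_j$. We have $|\hat\Phi_j|\lesssim\min\{1,(w_j|\xi|)^{-4}\}$ and $|\hat\Psi_j|\lesssim\min\{w_j|\xi|,(w_j|\xi|)^{-4}\}$. Therefore, for $f\in H^1(\mathbb R^d)$ and $0\le s\le5$,
\begin{equation}\label{eq:filter}
\|\nabla^s\Psi_jf\|\lesssim w_j^{1-s}\|\nabla f\|,\qquad\|\nabla^5\Phi_j^2f\|\lesssim w_j^{-4}\|\nabla f\|,\qquad\|f-\Phi_0^2f\|_\varepsilon\lesssim\|\nabla f\|.
\end{equation}
The first bound also holds for $\Psi_j^*$.

For $j<J$, let $\chi_j$ be the piecewise linear interpolant on $\mathcal T_{\ell_j}$ of $\min\{1,(\delta/t_j-2)_+\}$, extended by zero. Put $\chi_j=0$ for $j\ge J$. Since $h_{\ell_j}\le t_j$, we have in $\Omega$
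\[
0\le\chi_j\le1,\qquad|\nabla\chi_j|\lesssim t_j^{-1},\qquad\chi_j=0\ \text{ if }\delta\le t_j,\qquad\chi_j=1\ \text{ if }\delta\ge4t_j.
\]
Applying the filters componentwise, define
\[
T_j=\chi_j\Psi_j,\qquad\Theta=I-\sum_jT_j^*T_j,\qquad G=\sum_jT_j^*T_j+\Theta^2.
\]
By \eqref{eq:scales}, $T_jV$ depends only on the values of $V$ in $\Omega\cap\{\delta\ge t_j/2\}$, and $T_j^*y$ is supported in that set. Thus these are operators on $L^2(\Omega)$, with $T_j\bH\subset\bH^n$ and $T_j^*\bH^n\subset\bH$. By \eqref{eq:tight}, $0\le\Theta\le I$ in $L^2(\Omega)$.

For $y,z\in\bH^n$ we write $c(y,z)=\sum_rc(y_r,z_r)$ and
\[
(y,z)_{(j)}=(\nabla y,\nabla z)+\mu_j^2(y,z).
\]
By \eqref{eq:scales},
\begin{equation}\label{eq:easy}
\|\nabla(\chi_jy)\|\lesssim\|y\|_{(j)}\le\|y\|_\varepsilon,\qquad\|T_j^*y\|_\varepsilon\lesssim\|y\|_\varepsilon.
\end{equation}

\begin{lemma}[Stability of the splitting]\label{lem:split}
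For $V\in\bH$ and $y_j\in\bH^n$,
\begin{equation}\label{eq:frame}
\sum_j\|T_jV\|_{(j)}^2\lesssim\|V\|_1^2,\qquad\Big\|\sum_jT_j^*y_j\Big\|_1^2\lesssim\sum_j\|y_j\|_{(j)}^2.
\end{equation}
One can fix $K$, depending only on $\Omega$ and the mesh regularity, so that $\Theta$ is uniformly bounded in $\|\cdot\|_1$ and $\|\cdot\|_\varepsilon$, and $G$ is invertible on $\bH$ with $\|G^{-1}\|_{\bH\to\bH}\le16/3$.
\end{lemma}

\begin{proof}
We have $\partial_iT_jV=T_j\partial_iV+(\partial_i\chi_j)\Psi_jV$. By \eqref{eq:scales} and \eqref{eq:filter},
\[
\|T_jV\|_{(j)}\lesssim\|T_j\nabla V\|+2^{-j/10}\|V\|_1.
\]
The first bound in \eqref{eq:frame} now follows from \eqref{eq:tight}. The dual form of \eqref{eq:tight} gives
\[
\Big\|\nabla\sum_j\Psi_j^*(\chi_jy_j)\Big\|^2\le\sum_j\|\nabla(\chi_jy_j)\|^2.
\]
The sum on the left vanishes on $\partial\Omega$, so \eqref{eq:easy} and Poincar\'e's inequality give the second bound.

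Next,
\[
\partial_i\Theta V=\Theta\partial_iV-\sum_j\Psi_j^*\big((\partial_i\chi_j^2)\Psi_jV\big).
\]
Taken over all $i$, the last sum has norm at most $C\sum_j(w_j/t_j)\|V\|_1\le2CK^{-1}\|V\|_1$, with $C$ independent of $K$. Fix $K\ge8C$. Since $\Theta-\frac12I$ has $L^2$ norm at most $\frac12$, its norm on $\bH$ is at most $\frac34$. This proves the bounds on $\Theta$. Finally,
\[
G=I-\Theta+\Theta^2=\tfrac34I+(\Theta-\tfrac12I)^2,
\]
and a Neumann series gives $\|G^{-1}\|_{\bH\to\bH}\le(\frac34-\frac9{16})^{-1}$.
\end{proof}

The next lemma is the only place where the bound on $\nabla\beta$ is used. The form $c$ carries the factor $\varepsilon^{-1}$, but the estimates do not.

\begin{lemma}[Almost invariance]\label{lem:comm}
For $U,V\in\bH$ and $y\in\bH^n$,
\begin{align}
|c(T_j^*y,V)-c(y,T_jV)|&\lesssim2^{-j/10}\|y\|_{(j)}\|V\|_1,\label{eq:comm}\\
|c(\Theta U,V)-c(U,\Theta V)|&\lesssim\|U\|_1\|V\|_1.\label{eq:commTheta}
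\end{align}
\end{lemma}

\begin{proof}
By skew-symmetry and \eqref{eq:D}, the difference in \eqref{eq:comm} equals $\varepsilon^{-1}(y,(\cD T_j-T_j\cD)V)$, where
\[
(\cD T_j-T_j\cD)V=\sum_i(\partial_i\chi_j)A_i\Psi_jV+\chi_j\sum_i(A_i\Psi_j-\Psi_jA_i)\partial_iV.
\]
By \eqref{eq:filter}, the first sum has norm $\lesssim(w_j/t_j)\|V\|_1$. Suppose that $\chi_j(x)\ne0$ and $|x-x'|\le7w_j$. The segment from $x$ to $x'$ then lies in $\Omega\cap\{\delta\ge t_j/2\}$, so $|A_i(x)-A_i(x')|\lesssim w_j/t_j$. Young's convolution inequality gives the same bound for the second sum. Since
\[
\varepsilon^{-1}(w_j/t_j)\|y\|=\mu_j^2w_j\|y\|\le2^{-j/10}\|y\|_{(j)},
\]
we obtain \eqref{eq:comm}.

By \eqref{eq:comm}, skew-symmetry, and \eqref{eq:frame}, both $c(T_j^*T_jU,V)$ and $c(U,T_j^*T_jV)$ differ from $c(T_jU,T_jV)$ by $O(2^{-j/10}\|U\|_1\|V\|_1)$. Summing over $j$ proves \eqref{eq:commTheta}.
\end{proof}

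\subsection{Deflation spaces}
By \eqref{eq:basic}, errors that are bounded in $\|\cdot\|_\varepsilon$ are harmless. We therefore discretize the ranges of $T_j$ and $\Theta$ to this accuracy. For the bands, let $Y_j=(S_{\ell_j})^n$ with the norm $\|\cdot\|_{(j)}$, and let $I_j$ be quartic nodal interpolation on $\mathcal T_{\ell_j}$.

\begin{lemma}[Band spaces]\label{lem:band}
For $V\in\bH$ and $y\in\bH^n$,
\[
\|(I-I_j)T_jV\|_\varepsilon\lesssim2^{-j/4}\|V\|_1,\qquad\|(I-I_j)T_j^*y\|_\varepsilon\lesssim2^{-j/4}\|y\|_{(j)}.
\]
\end{lemma}

\begin{proof}
Let $f$ be continuous and elementwise in $H^5$. Since $H_j\ge\varepsilon$, we have $\|f-I_jf\|_\varepsilon\lesssim\varepsilon^{-1}H_j^5\|\nabla^5f\|$, with derivatives taken elementwise. As $\chi_j$ is linear on each element, \eqref{eq:filter} gives
\[
\|\nabla^5T_jV\|\lesssim(w_j^{-4}+t_j^{-1}w_j^{-3})\|V\|_1\lesssim w_j^{-4}\|V\|_1.
\]
It also gives $\|\nabla^5T_j^*y\|\lesssim w_j^{-4}\|\nabla(\chi_jy)\|$. Now apply \eqref{eq:scales} and \eqref{eq:easy}.
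\end{proof}

The remainder needs a mesh graded towards $\Sigma$. For $0\le\ell\le L$ put
\[
j_\ell=\lceil4(L-\ell)/3\rceil,\qquad r_\ell=6t_{j_\ell}\simeq2^{44(L-\ell)/15}\varepsilon.
\]
Then $r_0\ge1$ and $r_\ell\ge4r_{\ell+1}$. Also $2h_{\ell-1}\le t_{j_\ell}$, because $t_{j_\ell}\ge K2^{-\ell}$.

Mark $\tau\in\mathcal T_\ell$, $\ell<L$, if $\dist(\tau,\Sigma)\le r_{\ell+1}$. Suppose that $\tau$ is marked and that $\tau'\in\mathcal T_{\ell-1}$ meets $\tau$. Then $\dist(\tau',\Sigma)\le r_{\ell+1}+h_\ell\le r_\ell$, so $\tau'$ is marked. Refining all marked elements thus produces a forest rooted in $\mathcal T_0$, in which touching leaves differ by at most one level.

Let $S_*\subset S_L$ consist of the functions that are quartic on each leaf. Let $Z_\ell\subset S_\ell$ be spanned by the nodal basis functions whose nodes satisfy $\delta\le r_\ell$. Then $Z_0=S_0$. Moreover $Z_\ell\subset S_*$, since for $\ell\ge1$ every element of $\mathcal T_\ell$ containing such a node has a marked parent. We define a Hilbert space $Y_*$ and a map $P:Y_*\to S_*$ as follows.
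\begin{itemize}
\item For $d=2$, let $Y_*=S_*$ with the norm $\|\cdot\|_1$, and let $P=I$.
\item For $d=3$, let $Y_*=\prod_{\ell=0}^LZ_\ell$ and $Py=\sum_\ell y_\ell$. The squared norm is $\sum_\ell2^{-\ell}|y_\ell|^2\simeq\sum_\ell4^\ell\|y_\ell\|^2$, where $|y_\ell|$ is the Euclidean norm of the nodal values.
\end{itemize}
In both cases $\|Py\|_1\lesssim\|y\|_{Y_*}$, by \eqref{eq:bpx}.

\begin{lemma}[Remainder space]\label{lem:rem}
The size of the forest and the dimension of $Y_*$ are $O(\varepsilon^{-2d/3})$. For each $V\in\bH$ there is $z_*\in Y_*$ with
\[
\|z_*\|_{Y_*}+\|\Theta V-Pz_*\|_\varepsilon\lesssim\|V\|_1.
\]
\end{lemma}

\begin{proof}
The elements of the forest at level $\ell=L-i$ lie in $\{\delta<2r_\ell\}$. By Assumption~\ref{as:wind}, their number is $O(\min\{1,r_\ell\}2^{d\ell})$. For $d=3$ this is $O(\varepsilon^{-2}2^{-i/15})$, which sums to $O(\varepsilon^{-2})$. For $d=2$ it is $O(\min\{\varepsilon^{-2}4^{-i},\varepsilon^{-1}2^{14i/15}\})$. This sums to $O(\varepsilon^{-29/22})$, and $29/22<4/3$.

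Put $W=\Theta V-\chi_0(I-\Phi_0^2)V\in\bH$. By \eqref{eq:filter} and Lemma~\ref{lem:split},
\[
\|W-\Theta V\|_\varepsilon+\|W\|_1\lesssim\|V\|_1.
\]
Let $x\in\Omega$ satisfy $\delta(x)>5t_j$, which forces $j<J$. Then $\chi_0(x)=1$, and for $i<j$ we have $\chi_i=1$ on the ball of radius $7w_i$ about $x$. Hence \eqref{eq:tight} gives
\[
W=\Phi_j^2V-\sum_{i\ge j}T_i^*T_iV\qquad\text{on }\Omega\cap\{\delta>5t_j\}.
\]
By \eqref{eq:filter}, \eqref{eq:easy}, and \eqref{eq:frame}, for every $j\ge0$,
\begin{equation}\label{eq:smooth}
\|\nabla^5W\|_{\Omega\cap\{\delta>5t_j\}}\lesssim\sum_{i\ge j}w_i^{-4}\|V\|_1\lesssim w_j^{-4}\|V\|_1.
\end{equation}

Let $D_\ell=(\pi_\ell-\pi_{\ell-1})W$, with $\pi_{-1}=0$. Split its nodal expansion as $D_\ell=z_\ell+e_\ell$, where $z_\ell\in Z_\ell$ and $e_\ell$ collects the nodes with $\delta>r_\ell$. In particular, $e_0=0$. The stability of the nodal basis and \eqref{eq:jackson} give
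\[
\sum_{\ell=0}^L4^\ell\|z_\ell\|^2+\|W-\pi_LW\|_\varepsilon^2\lesssim\|V\|_1^2.
\]
A coefficient of $e_\ell$ depends only on the values of $W$ within distance $2h_{\ell-1}\le t_{j_\ell}$ of its node. All these points have $\delta>5t_{j_\ell}$. The inverse inequality, the local error bounds for $\pi_\ell$ and $\pi_{\ell-1}$, and \eqref{eq:smooth} yield
\[
\|e_\ell\|_\varepsilon\lesssim\varepsilon^{-1}\|e_\ell\|\lesssim\varepsilon^{-1}2^{-5\ell}w_{j_\ell}^{-4}\|V\|_1\le2^{-(L-\ell)/3}\|V\|_1.
\]
Since $W-\sum_\ell z_\ell=W-\pi_LW+\sum_\ell e_\ell$, we may take $z_*=(z_\ell)_\ell$ for $d=3$. For $d=2$ we take $z_*=\sum_\ell z_\ell$ and use \eqref{eq:bpx}.
\end{proof}

\subsection{Preconditioning}
Let $\cB_E:\bW_h'\to\bW_h$ be symmetric and positive definite, with
\[
\langle\cB_E^{-1}U,U\rangle\simeq\|U\|_\bE^2.
\]
For the pressure we take $\varepsilon^2$ times the inverse diagonal of the mass matrix. For the velocity we add the Jacobi preconditioners on $\mathbf V_h$ and on the piecewise linear spaces of levels $L,\dots,L_h$. This is the standard truncated BPX operator. The equivalence follows from \eqref{eq:jackson} and \eqref{eq:bpx} for linear elements, and one application costs $O(N)$ operations.

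Let $\cM_j$ and $\cM_*$ be the operators of the forms
\[
m_j(y,z)=(y,z)_{(j)}+c(y,z)\ \text{ on }Y_j,\qquad m_*(y,z)=(y,z)_{Y_*}+c(Py,Pz)\ \text{ on }Y_*.
\]
Both forms are coercive in the velocity and in the pressure, so the deflation spaces need no inf-sup condition. The prolongations are
\[
R_j=\Pi_hI_jT_j^*,\qquad R_*=\Pi_h\Big(I-\sum_jI_jT_j^*I_jT_j\Big)P.
\]
Given linear approximate inverses $\cM_j^\sharp$ and $\cM_*^\sharp$, the deflation preconditioner is
\begin{equation}\label{eq:B}
\cB=\cB_E+\sum_jR_j\cM_j^\sharp R_j'+R_*\cM_*^\sharp R_*'.
\end{equation}

\begin{theorem}[Condition number]\label{thm:cond}
There is $\eta>0$, independent of $\nu$ and $h$, with the following property. If
\begin{equation}\label{eq:inner}
\|I-\cM_j\cM_j^\sharp\|_{Y_j'\to Y_j'}\le\eta\quad\text{for all }j,\qquad\|I-\cM_*\cM_*^\sharp\|_{Y_*'\to Y_*'}\le\eta,
\end{equation}
then, for all $F\in\bW_h'$,
\[
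(1+\Reh)^{-1}\|F\|_{\bW_h'}\lesssim\|\cA\cB F\|_{\bW_h'}\lesssim\|F\|_{\bW_h'}.
\]
\end{theorem}

\begin{proof}
Let $Y=\bW_h\times\prod_jY_j\times Y_*$, with the inner product of $\cB_E^{-1}$ on the first factor. For $y=(y_E,(y_j)_j,y_*)$ and $z\in Y$ put
\[
Ry=y_E+\sum_jR_jy_j+R_*y_*,\qquad m(y,z)=(y,z)_Y+\sum_jc(y_j,z_j)+c(Py_*,Pz_*).
\]
Then $m(y,y)=\|y\|_Y^2$, and \eqref{eq:B} equals $R\cM^\sharp R'$ with a block diagonal $\cM^\sharp$. By Theorems~\ref{thm:abstract} and~\ref{thm:wp}, it suffices to bound $R$ and to verify (A1) and (A2) with $\Lambda\lesssim1$.

\emph{Step 1: prolongation.} Define two elements of $\bH$ by
\[
\bar Ry=\sum_jT_j^*y_j+\Theta Py_*,\qquad\tilde Ry=Py_*+\sum_jI_jT_j^*(y_j-I_jT_jPy_*).
\]
Then $Ry=y_E+\Pi_h\tilde Ry$ and
\[
\tilde Ry-\bar Ry=\sum_j(I_j-I)T_j^*(y_j-I_jT_jPy_*)+\sum_jT_j^*(I-I_j)T_jPy_*.
\]
Lemmas~\ref{lem:split} and~\ref{lem:band}, together with \eqref{eq:easy}, show that $\|\bar Ry\|_1\lesssim\|y\|_Y$ and that the $j$th term of each sum is $O(2^{-j/4}\|y\|_Y)$ in $\|\cdot\|_\varepsilon$. Using \eqref{eq:Pih}, we obtain
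\begin{equation}\label{eq:step1}
\|\bar Ry\|_1+\|Ry-\bar Ry\|_\bE\lesssim\|y\|_Y.
\end{equation}
In particular, $R:Y\to\bW_h$ is uniformly bounded.

\emph{Step 2: restriction.} For $V\in\bH$ let $z(V)=(0,(I_jT_jV)_j,z_*)$, with $z_*$ from Lemma~\ref{lem:rem}. Then
\[
\bar Rz(V)-GV=\sum_jT_j^*(I_j-I)T_jV+\Theta(Pz_*-\Theta V).
\]
Lemmas~\ref{lem:split}, \ref{lem:band}, and~\ref{lem:rem} give
\begin{equation}\label{eq:step2}
\|z(V)\|_Y+\|\bar Rz(V)-GV\|_\varepsilon\lesssim\|V\|_1.
\end{equation}
Furthermore,
\begin{align*}
c(\bar Ry,V)-m(y,z(V))={}&\sum_j\big[c(T_j^*y_j,V)-c(y_j,T_jV)\big]+\big[c(\Theta Py_*,V)-c(Py_*,\Theta V)\big]\\
&+\sum_jc(y_j,(I-I_j)T_jV)+c(Py_*,\Theta V-Pz_*)-(y,z(V))_Y.
\end{align*}
Lemma~\ref{lem:comm} bounds the first line. For the second, use $|c(y,e)|\lesssim\|\nabla y\|\|e\|_\varepsilon$, which follows from \eqref{eq:D}, and then Lemmas~\ref{lem:band} and~\ref{lem:rem} and \eqref{eq:step2}. Both sums are dominated by geometric series. Thus
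\begin{equation}\label{eq:match}
|c(\bar Ry,V)-m(y,z(V))|\lesssim\|y\|_Y\|V\|_1.
\end{equation}

\emph{Step 3: the two conditions.} For $V_h\in\bW_h$ and $V\in\bH$,
\[
a(Ry,V_h)-c(\bar Ry,V)=(a-c)(Ry,V_h)+c(Ry-\bar Ry,V_h)+c(\bar Ry,V_h-V).
\]
Hence \eqref{eq:basic}, skew-symmetry, and \eqref{eq:step1}--\eqref{eq:match} imply
\begin{equation}\label{eq:pair}
[V_h,z(V)]\lesssim\|V\|_1+\|V_h-V\|_\bE.
\end{equation}
Choosing $V$ to realize the sum norm $\|V_h\|_\bW$ proves (A1).

For (A2), let $W_h\in\bW_h$, and choose $W\in\bH$ with $\|W\|_1+\|W_h-W\|_\bE\lesssim\|W_h\|_\bW$. Put
\[
V=G^{-1}W,\qquad V_h=\Pi_hV,\qquad e=W_h-Rz(V)\in\bW_h.
\]
By Lemma~\ref{lem:split}, \eqref{eq:step1}, and \eqref{eq:step2},
\[
\|e\|_\bE\le\|W_h-W\|_\bE+\|GV-\bar Rz(V)\|_\bE+\|\bar Rz(V)-Rz(V)\|_\bE\lesssim\|W_h\|_\bW.
\]
The vector $z=z(V)+(e,0,0)$ satisfies $Rz=W_h$. On the first factor of $Y$, the form $m$ is just the inner product. So \eqref{eq:pair} and \eqref{eq:Pih} give
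\[
[V_h,z]\lesssim[V_h,z(V)]+\|e\|_\bE\lesssim\|W_h\|_\bW.\qedhere
\]
\end{proof}

\section{Cost of deflation and Krylov convergence}\label{sec:cost}
It remains to realize \eqref{eq:B} in linear time and to use it in a Krylov method. We count operations in exact arithmetic. The input consists of the mesh hierarchy, the matrix of $\cA$, and the moments of $\beta$ up to degree seven on the elements of $\mathcal T_{L_h}$. We assume that the distance from a point or an element to $\Sigma$ is available at unit cost.

\subsection{Realization of the deflation terms}
Let $M$ be a square matrix with $x^TMx\ge\gamma|x|^2$ and $|M|\le\kappa\gamma$, where $\gamma>0$. The spectrum of $MM^T$ lies in $[\gamma^2,\kappa^2\gamma^2]$. Perform $s$ Chebyshev steps for $MM^Tv=f$ from a zero initial guess, and return $M^Tv$. This defines a linear map $M^\sharp$ with
\begin{equation}\label{eq:cheb}
|I-MM^\sharp|\le2e^{-2s/\kappa}.
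\end{equation}

\begin{theorem}[Linear complexity]\label{thm:cost}
There are approximate inverses satisfying \eqref{eq:inner} for which $\cB$ is set up in $O(N)$ operations, and $\cB$ and $\cB'$ are applied in $O(N)$ operations.
\end{theorem}

\begin{proof}
The element matrices of \eqref{eq:D} on all levels are obtained from the moments of $\beta$ by summing over children. This costs $O(N)$. The same is true of $\cB_E$, of $\Pi_h$ on $S_L$, and of summing one function from each level by successive prolongation. Each level carries at most two bands. We show that everything else costs $O(\varepsilon^{-d})=O(N)$.

\emph{Filters.} We store $I_jT_j^*$ on $Y_j$ and $I_jT_j$ on $S_*$ as sparse matrices, representing functions in $S_*$ leaf by leaf. Each matrix has $O(H_j^{-d})$ rows. A row of the first involves $O((w_j/H_j)^d)$ elements of $\mathcal T_{\ell_j}$.

The same count holds for the second. Indeed, if a leaf of level $\ell\ge1$ meets $\{\delta\ge t_j/2\}$, then $t_j/2\le r_\ell+h_{\ell-1}\le7t_{j_\ell}$. This forces $j\le j_\ell+1$, and hence $\ell\le\ell_j+1$.

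The contribution of one element is an integral of polynomials of bounded degree over boundedly many polytopes, so it costs $O(1)$. Setup and application therefore cost
\[
\sum_jH_j^{-d}(w_j/H_j)^d\lesssim\varepsilon^{-d}\sum_j2^{-dj/2}\lesssim\varepsilon^{-d}.
\]

\emph{Bands.} Scale the nodal basis of $Y_j$ so that $|y|\simeq\mu_j\|y\|$. The inverse inequality and $\varepsilon\le H_j\le w_j\le t_j$ give
\[
m_j(y,y)\gtrsim|y|^2,\qquad|m_j(y,z)|\lesssim(\varepsilon H_j)^{-1}\|y\|\|z\|\simeq(t_j/H_j)|y||z|,
\]
and also $|y|\lesssim\|y\|_{(j)}\lesssim(\mu_jH_j)^{-1}|y|$. Thus \eqref{eq:inner} holds once the bound in \eqref{eq:cheb} is a sufficiently small multiple of $\eta\mu_jH_j$. This takes $O((1+j)t_j/H_j)$ steps, each of cost $O(H_j^{-d})$. Since $d\ge2$, the total is
\[
\sum_j(1+j)\,t_jH_j^{-d-1}\lesssim\varepsilon^{-d}\sum_j(1+j)2^{(11/5-9/4)j}\lesssim\varepsilon^{-d}.
\]

\emph{Remainder, $d=3$.} In orthonormal coordinates of $Y_*$, the matrix of $m_*$ is the identity plus a skew-symmetric matrix. The latter has norm $O(\varepsilon^{-1})$, by \eqref{eq:D} and the boundedness of $P$. By \eqref{eq:cheb}, $O(\varepsilon^{-1})$ steps suffice.

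To apply the matrix, traverse the forest from the roots and accumulate the polynomial $Py$ on each leaf. Multiply by the element matrices of the leaves, and then perform the transposed traversal. By Lemma~\ref{lem:rem}, this costs $O(\varepsilon^{-2})$. The total is $O(\varepsilon^{-3})$.

\emph{Remainder, $d=2$.} We factorize $\cM_*$ in the nodal basis of $S_*$, with the hanging nodes eliminated. No pivoting is needed, since the symmetric part is positive definite. Touching leaves differ by at most one level, so their edge-adjacency graph is planar and has bounded degree. There are $O(1)$ unknowns per leaf, and they couple only over a bounded distance in this graph.

The planar separator theorem \cite{LT} therefore provides, in linear time, a balanced separator of size $O(\sqrt k)$ for each $k$-vertex subgraph of the matrix graph. For such graphs, generalized nested dissection \cite{LRT} factorizes a matrix of order $n_*$ and solves with it in $O(n_*^{3/2})$ operations. Lemma~\ref{lem:rem} gives $n_*\lesssim\varepsilon^{-4/3}$, so the cost is $O(\varepsilon^{-2})$.

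Finally, every step of an application of $\cB$ is linear and can be transposed at the same cost.
\end{proof}

\subsection{Convergence analysis}
Theorem~\ref{thm:cond} controls singular values in the norm of $\bW_h'$. We therefore use conjugate gradients on the normal equations in that norm. Let $\cB_L$ be the BPX preconditioner for $(S_L,\|\cdot\|_1)$, and define symmetric operators by
\[
\mathcal R=\cB_E+\Pi_h\cB_L\Pi_h',\qquad\langle\mathcal JU,U\rangle=\|U-\pi_LU\|_\bE^2+\|\pi_LU\|_1^2.
\]
Both are applied in $O(N)$ operations.

\begin{lemma}\label{lem:riesz}
For $U\in\bW_h$, $\langle\mathcal JU,U\rangle\simeq\|U\|_\bW^2\simeq\langle\mathcal R^{-1}U,U\rangle$.
\end{lemma}

\begin{proof}
The definition of the sum norm gives $\|U\|_\bW^2\le\langle\mathcal JU,U\rangle$. Conversely, let $U=E+V$ with $E\in\bE$ and $V\in\bH$. The $L^2$ stability of $\pi_L$ and the inverse inequality give $\|\pi_LE\|_\varepsilon\lesssim\|E\|_\bE$. Also $\|V-\pi_LV\|_\varepsilon\lesssim\|V\|_1$. This proves the first equivalence.

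The additive Schwarz identity gives
\[
\langle\mathcal R^{-1}U,U\rangle\simeq\min_{W\in S_L}\big(\|U-\Pi_hW\|_\bE^2+\|W\|_1^2\big).
\]
By \eqref{eq:Pih}, we may replace $\Pi_hW$ by $W$ here. The resulting minimum lies between $\|U\|_\bW^2$ and $\langle\mathcal JU,U\rangle$.
\end{proof}

\begin{theorem}[Reynolds-robust solver]\label{thm:main}
Let Assumptions~\ref{as:wind} and~\ref{as:disc} hold, and let $0<\nu\le1$ and $0<\mathrm{tol}<1$. For any $F\in\bW_h'$, a deterministic algorithm computes $\tilde U\in\bW_h$ with
\[
\|F-\cA\tilde U\|_{\bW_h'}\le\mathrm{tol}\,\|F\|_{\bW_h'}
\]
in $O((1+\Reh)N\log(2/\mathrm{tol}))$ operations, including the setup. The constant is independent of $\nu$ and $h$.
\end{theorem}

\begin{proof}
Apply conjugate gradients, with preconditioner $\mathcal J$ and zero initial guess, to
\[
(\cA\cB)'\mathcal R(\cA\cB)g=(\cA\cB)'\mathcal RF,
\]
and put $U_k=\cB g_k$. By Theorem~\ref{thm:cond} and Lemma~\ref{lem:riesz}, the preconditioned condition number is $O((1+\Reh)^2)$. The energy norm of $g-g_k$ is the $\mathcal R$-norm of $F-\cA U_k$, which is equivalent to $\|F-\cA U_k\|_{\bW_h'}$. Hence $O((1+\Reh)\log(2/\mathrm{tol}))$ iterations suffice. Each costs $O(N)$ by Theorem~\ref{thm:cost}.
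\end{proof}

By Theorem~\ref{thm:wp}, the error then satisfies $\|U-\tilde U\|_\bW\lesssim(1+\Reh)\,\mathrm{tol}\,\|F\|_{\bW_h'}$.

\begin{remark}[Scalar convection--diffusion]
If the pressure is deleted throughout, the same proofs give Theorem~\ref{thm:main} for $-\nu\Delta u+\beta\cdot\nabla u=f$ with Dirichlet conditions. Unlike the algorithm of \cite{Cohen18}, this needs neither an M-matrix nor randomization, and it has no factor $\log N$. On the other hand, that algorithm needs no regularity of the wind.
\end{remark}

\begin{remark}[Approximate winds]
Suppose that the scheme uses the skew-symmetrized convection form of a field $\tilde\beta$, which need not be solenoidal. Suppose also that $|\tilde\beta-\beta|\lesssim(\nu+h)/\dist(\cdot,\partial\Omega)$ for a wind $\beta$ as in Assumption~\ref{as:wind}. By Hardy's inequality, the difference of the two convection forms is a skew-symmetric form that can be included in $d_h$. The preconditioner built from $\beta$ therefore applies unchanged.
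\end{remark}

\section{Conclusions}\label{sec:concl}
We have shown that the steady Oseen problem can be solved in linear time per digit, uniformly in the viscosity, whenever the cell Reynolds number of the scheme is bounded. The result holds on Lipschitz polyhedra in two and three dimensions, for winds with arbitrary streamline topology and with layers along a given set. The solver adds deflation terms to a Riesz map, and they are affordable because the near-kernel splits into almost invariant frequency bands.

Three limitations remain. For schemes with $\Reh\gg1$, the bound grows linearly in $\Reh$, and we do not know whether this can be avoided. The constants depend on $C_\beta$, so winds with large gradients throughout the domain are not covered uniformly. Finally, this is a complexity result in exact arithmetic. The exponents were chosen to keep the proofs short, the resulting constants are large, and the method has not been tested numerically.

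\begin{thebibliography}{99}
\small
\bibitem{BO06} M. Benzi and M. A. Olshanskii, \emph{An augmented Lagrangian-based approach to the Oseen problem}, SIAM J. Sci. Comput., 28 (2006).
\bibitem{BO11} M. Benzi and M. A. Olshanskii, \emph{Field-of-values convergence analysis of augmented Lagrangian preconditioners for the linearized Navier--Stokes problem}, SIAM J. Numer. Anal., 49 (2011).
\bibitem{BBF} D. Boffi, F. Brezzi, and M. Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.
\bibitem{BBKW} N. Bootland, A. Bentley, C. Kees, and A. Wathen, \emph{Preconditioners for two-phase incompressible Navier--Stokes flow}, SIAM J. Sci. Comput., 41 (2019).
\bibitem{BPX} J. H. Bramble, J. E. Pasciak, and J. Xu, \emph{Parallel multilevel preconditioners}, Math. Comp., 55 (1990).
\bibitem{Brandt} A. Brandt, \emph{Barriers to achieving textbook multigrid efficiency (TME) in CFD}, ICASE Interim Report 32, 1998.
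\bibitem{BY} A. Brandt and I. Yavneh, \emph{Accelerated multigrid convergence and high-Reynolds recirculating flows}, SIAM J. Sci. Comput., 14 (1993).
\bibitem{Chorin} A. J. Chorin, \emph{A numerical method for solving incompressible viscous flow problems}, J. Comput. Phys., 2 (1967).
\bibitem{Cohen18} M. B. Cohen, J. Kelner, R. Kyng, J. Peebles, R. Peng, A. B. Rao, and A. Sidford, \emph{Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations}, Proc. FOCS, 2018.
\bibitem{Cohen17} M. B. Cohen, J. Kelner, J. Peebles, R. Peng, A. B. Rao, A. Sidford, and A. Vladu, \emph{Almost-linear-time algorithms for Markov chains and new spectral primitives for directed graphs}, Proc. STOC, 2017.
\bibitem{DST} L. Diening, J. Storn, and T. Tscherpel, \emph{Fortin operator for the Taylor--Hood element}, Numer. Math., 150 (2022).
\bibitem{ES} H. Elman and D. Silvester, \emph{Fast nonsymmetric iterations and preconditioning for Navier--Stokes equations}, SIAM J. Sci. Comput., 17 (1996).
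\bibitem{ESW} H. Elman, D. Silvester, and A. Wathen, \emph{Finite Elements and Fast Iterative Solvers}, 2nd ed., Oxford University Press, 2014.
\bibitem{FMW} P. E. Farrell, L. Mitchell, and F. Wechsung, \emph{An augmented Lagrangian preconditioner for the 3D stationary incompressible Navier--Stokes equations at high Reynolds number}, SIAM J. Sci. Comput., 41 (2019).
\bibitem{Friedrichs} K. O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc., 55 (1944).
\bibitem{GHH} M. Gei{\ss}ert, H. Heck, and M. Hieber, \emph{On the equation $\operatorname{div}u=g$ and Bogovski\u\i's operator in Sobolev spaces of negative order}, Oper. Theory Adv. Appl. 168, Birkh\"auser, 2006.
\bibitem{HKMW} X. Hu, M. Kuchta, K.-A. Mardal, and X. Wang, \emph{Parameter-robust preconditioner for Stokes-Darcy coupled problem with Lagrange multiplier}, arXiv:2503.19261, 2025.
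\bibitem{KLW} D. Kay, D. Loghin, and A. Wathen, \emph{A preconditioner for the steady-state Navier--Stokes equations}, SIAM J. Sci. Comput., 24 (2002).
\bibitem{KM} B. N. Khoromskij and J. M. Melenk, \emph{Boundary concentrated finite element methods}, SIAM J. Numer. Anal., 41 (2003).
\bibitem{KS} A. Klawonn and G. Starke, \emph{Block triangular preconditioners for nonsymmetric saddle point problems: field-of-values analysis}, Numer. Math., 81 (1999).
\bibitem{LRT} R. J. Lipton, D. J. Rose, and R. E. Tarjan, \emph{Generalized nested dissection}, SIAM J. Numer. Anal., 16 (1979).
\bibitem{LT} R. J. Lipton and R. E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math., 36 (1979).
\bibitem{MSW} K.-A. Mardal, J. Sch\"oberl, and R. Winther, \emph{A uniformly stable Fortin operator for the Taylor--Hood element}, Numer. Math., 123 (2013).
\bibitem{MW} K.-A. Mardal and R. Winther, \emph{Preconditioning discretizations of systems of partial differential equations}, Numer. Linear Algebra Appl., 18 (2011).
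\bibitem{Nep} S. V. Nepomnyaschikh, \emph{Mesh theorems on traces, normalizations of function traces and their inversion}, Soviet J. Numer. Anal. Math. Modelling, 6 (1991).
\bibitem{OR} M. A. Olshanskii and A. Reusken, \emph{Convergence analysis of a multigrid method for a convection-dominated model problem}, SIAM J. Numer. Anal., 42 (2004).
\bibitem{Oswald} P. Oswald, \emph{Multilevel Finite Element Approximation}, Teubner, 1994.
\bibitem{RS} A. Ron and Z. Shen, \emph{Affine systems in $L_2(\mathbb R^d)$: the analysis of the analysis operator}, J. Funct. Anal., 148 (1997).
\bibitem{Schoeberl} J. Sch\"oberl, \emph{Multigrid methods for a parameter dependent problem in primal variables}, Numer. Math., 84 (1999).
\bibitem{Widlund} O. Widlund, \emph{A Lanczos method for a class of nonsymmetric systems of linear equations}, SIAM J. Numer. Anal., 15 (1978).
\bibitem{Xu96} J. Xu, \emph{The auxiliary space method and optimal multigrid preconditioning techniques for unstructured grids}, Computing, 56 (1996).
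\bibitem{XuCai} J. Xu and X.-C. Cai, \emph{A preconditioned GMRES method for nonsymmetric or indefinite problems}, Math. Comp., 59 (1992).
\bibitem{YVB} I. Yavneh, C. H. Venner, and A. Brandt, \emph{Fast multigrid solution of the advection problem with closed characteristics}, SIAM J. Sci. Comput., 19 (1998).
\end{thebibliography}

\end{document}
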